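\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{propo}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}


\begin{document}

\title[Higher order Schr\"odinger operators]
{Semigroups and imaginary powers of higher order Schr\"odinger operators
in a dimension free range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators of order $2m$, with measurable complex
coefficients and sectorial potentials, on arbitrary open subsets of $\R^n$. We
prove that their semigroups, Laplace transform type multipliers and imaginary
powers are bounded on $L^p$ for $p$ in an interval around $2$ that does not
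depend on $n$. The length of this interval is optimal up to an absolute factor,
and it is asymptotically exact as the ellipticity degenerates.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the $L^p$ theory of the operator $(-\Delta)^m+V$, $m\geq2$, and of
its variable coefficient versions, when no regularity is required of the domain
or of the potential. The interval of exponents known in this generality shrinks
to the point $p=2$ as the dimension grows. We show that the true interval does
not shrink, and we find its size.

We begin by fixing the setting. Let $m\geq2$ be an integer and let
$\Omega\subset\R^n$ be open. By $D^ku$ we mean the tensor
$(\partial_{i_1}\cdots\partial_{i_k}u)_{1\leq i_1,\dots,i_k\leq n}$, and tensors
carry the Euclidean norm. For $x\in\Omega$, let $A(x)$ be a linear operator on
the complex symmetric tensors of order $m$. We suppose that $A$ is measurable
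and that, for certain $0<a_0\leq a_1$,
$$
\re\langle A(x)\xi,\xi\rangle\geq a_0|\xi|^2,\qquad |A(x)\xi|\leq a_1|\xi|,
$$
for all $x$ and $\xi$. The ellipticity of $A$ is measured by the number
$\nu=\nu(A)\in(0,1]$ defined by
$$
\sqrt{1-\nu^2}=\min_{s>0}\ \operatorname*{ess\,sup}_{x\in\Omega}\|I-sA(x)\|.
$$
One always has $\nu\geq a_0/a_1$, and $\nu\geq2\sqrt{a_0a_1}/(a_0+a_1)$ if $A$ is
Hermitian. The potential $V\in L^1_{\rm loc}(\Omega)$ is only required to
satisfy $|V|\leq K\re V$ for some $K\geq1$. In particular, every locally
integrable $V\geq0$ is allowed.

The form
$$
\fa(u,v)=\int_\Omega\langle AD^mu,D^mv\rangle\,dx+\int_\Omega Vu\overline v\,dx,
$$
with domain $D(\fa)=\{u\in H^m_0(\Omega):|V|^{1/2}u\in L^2(\Omega)\}$, is
densely defined, closed and sectorial. Let $\LL$ be the associated operator in
$L^2(\Omega)$, and let $\omega\in[0,\pi/2)$ be the least angle such that
$|\arg\fa(u,u)|\leq\omega$ for all $u\neq0$. For $A=I$ we have $\nu=1$, and $\LL$
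is $(-\Delta)^m+V$ with Dirichlet conditions. An operator on $L^2$ is said to be
bounded on $L^p$ when its restriction to $L^2\cap L^p$ is bounded in the $L^p$
norm.

Our main result is the following.

\begin{teo}\label{semigroup}
Let $1<p<\infty$ satisfy
\begin{equation}\label{range}
\Big|1-\frac2p\Big|\leq\frac{\nu}{m(1+6\sqrt\nu)}.
\end{equation}
Then $\{e^{-t\LL}\}_{t>0}$ extends to a bounded holomorphic $C_0$-semigroup on
$L^p(\Omega)$. More precisely, there exist $\varepsilon,C>0$, depending only on
$m$, $\nu$ and $K$, such that $\|e^{-z\LL}\|_{p\to p}\leq C$ whenever
$|\arg z|\leq\varepsilon$.
\end{teo}

For $\mu\in(\omega,\pi/2)$ we write $\Sigma_\mu=\{z\neq0:|\arg z|<\mu\}$. The
operator $\LL$ is injective, and $F(\LL)$ is bounded on $L^2(\Omega)$, with norm
at most $C\|F\|_\infty$, for every bounded holomorphic function $F$ on
$\Sigma_\mu$ (\cite{Mc}). Examples are $F(\lambda)=\lambda^{i\gamma}$,
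$\gamma\in\R$, and the functions of Laplace transform type
$F(\lambda)=\lambda\int_0^\infty e^{-\lambda t}\phi(t)\,dt$, with
$\phi\in L^\infty(0,\infty)$.

\begin{teo}\label{multipliers}
Suppose that (\ref{range}) holds with strict inequality, and let
$\omega<\mu<\pi/2$. Then $\|F(\LL)\|_{p\to p}\leq C\|F\|_\infty$ for every
bounded holomorphic function $F$ on $\Sigma_\mu$. In particular, the imaginary
powers $\LL^{i\gamma}$ and the Laplace transform type multipliers of $\LL$ are
bounded on $L^p(\Omega)$. Here $C$ may depend on $n$.
\end{teo}

For $n>2m$ the classical range of exponents is
\begin{equation}\label{davies}
\Big|1-\frac2p\Big|\leq\frac{2m}{n}.
\end{equation}
It comes from the Sobolev embedding and is due to Davies \cite{Da1} (see also
the survey \cite{Da3}). The functional calculus in its interior goes back to
Blunck and Kunstmann \cite{BK}. Tolksdorf \cite{To} enlarged (\ref{davies}), on
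general bounded domains, by a small amount that depends on $n$. Davies
\cite{Da2} also showed that (\ref{davies}) is optimal if all measurable
coefficients are admitted, but the ellipticity constants in his examples depend
on $n$ and $p$. On $\R^n$ more is known under size or regularity conditions on
the potential (see, for instance, \cite{DDY} and \cite{GST}). As far as we know,
it was open whether there is any $p\neq2$ that is admissible in all dimensions,
even for $\Delta^2+V$ with an arbitrary $V\geq0$, or for the Dirichlet
bilaplacian on an arbitrary domain. Theorem \ref{semigroup} answers this
question. For $(-\Delta)^m+V$ it gives $|1-2/p|\leq1/(7m)$, which is wider than
(\ref{davies}) as soon as $n>14m^2$.

For $m=1$ dimension free ranges are well understood. One tests the equation with
$|u|^{p-2}u$, and this leads to $L^p$-dissipativity and $p$-ellipticity
(\cite{CD1}, \cite{CD2} and \cite{CM}). For second order systems on $\R^n$,
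B\"ohnlein and Egert \cite{BE} give explicit ranges in terms of the same
distance from $A$ to the identity that defines $\nu$. The test function
$|u|^{p-2}u$ does not serve for $m\geq2$, since Langer and Maz'ya \cite{LM}
proved that differential operators of order greater than two do not generate
contraction semigroups on $L^p$, $p\neq2$.

We test the equation with $wu$, for a suitable weight $w$. This is the method of
weighted positivity of Maz'ya \cite{Ma}, who takes for $w$ the fundamental
solution, a choice that works for $(-\Delta)^m$ only when $n-2m$ is small. Our
weights are
$$
w=(I-\Delta)^{-m}\Big[\big((I-\Delta)^{-1}g\big)^\theta\Big],\qquad g\geq0,
$$
where $\theta$ is small. The inner power resembles the construction of $A_1$
weights by Coifman and Rochberg \cite{CR}. The main point is that Borell's
reverse hypercontractive inequality \cite{Bo} gives pointwise bounds for the
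derivatives of $w$ up to order $m$ in which $n$ does not appear.

Our last result limits the possible improvements of (\ref{range}).

\begin{teo}\label{sharp}
Let $\beta,\psi\in[0,\pi/2)$ and $\alpha=(\pi-\beta-\psi)/m$. Suppose that
$1<p<\infty$ and $|1-2/p|>\sin\alpha$. If $n$ is large enough, $\Omega=\R^n$ and
$$
\LL=e^{i\beta}(-\Delta)^m+e^{-i\psi}\Big(\frac{n^2\cos\alpha}{2}\Big)^m|x|^{-2m},
$$
then $e^{-t\LL}$ is not bounded on $L^p(\R^n)$ for any $t>0$.
\end{teo}

Let $\tau_m(\nu)$ be the supremum of the numbers $|1-2/p|$ such that, in every
dimension, every operator $\LL$ with $\nu(A)\geq\nu$ has a bounded semigroup on
$L^p$. We have $\nu(e^{i\beta}I)=\cos\beta$. Hence Theorem \ref{semigroup}, and
Theorem \ref{sharp} with $\psi\to\pi/2$, give
$$
\frac{\nu}{m(1+6\sqrt\nu)}\leq\tau_m(\nu)\leq\sin\Big(\frac{\arcsin\nu}{m}\Big).
$$
Thus $m\tau_m(\nu)/\nu$ always lies between $1/7$ and $\pi/2$, and it tends to
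$1$ as $\nu\to0$, uniformly in $m$. The case $\beta=\psi=0$ shows that the order
$1/m$ is already optimal for the self-adjoint operators $(-\Delta)^m+V$ with
$V\geq0$. We do not determine the exact value of $\tau_m(\nu)$ for a fixed $\nu$.

Section 2 contains the construction of the weights and the proof of Theorem
\ref{semigroup}. In Section 3 we establish Theorems \ref{multipliers} and
\ref{sharp}. Two standard semigroup estimates used there are verified for our
operators in the Appendix.

The letters $C$ and $c$ stand for positive constants whose values may vary from
line to line. Functions on $\Omega$ are extended by zero to $\R^n$.

\section{Proof of Theorem \ref{semigroup}}

In this section constants depend only on $m$, $\nu$, $K$ and the parameters
shown as subscripts. We set
$$
\tau=\frac{\nu}{m(1+6\sqrt\nu)},\quad \theta=\frac{\tau}{1-\tau},\quad
\delta=\frac{\theta}{1-\theta},\quad \ell=-\log(1-\delta),\quad b=m\ell.
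$$
Then $\tau\leq1/14$, $\theta\leq1/13$ and
$\delta\leq\ell\leq\delta/(1-\delta)=\tau/(1-3\tau)$. Since $m\geq2$ and
$\nu\leq\sqrt\nu$,
$$
\frac1b\geq\frac{1+6\sqrt\nu}{\nu}-\frac32\geq\frac{1+\frac92\sqrt\nu}{\nu}.
$$
Therefore
\begin{equation}\label{numbers}
m\delta\leq b\leq\frac15\qquad\mbox{and}\qquad
b+4b^{3/2}\leq\nu\,\frac{1+4\sqrt\nu}{1+\frac92\sqrt\nu}<\nu.
\end{equation}

We call $h\in C^\infty(\R^n)$ \emph{admissible} if $h$ and all its derivatives
are bounded, $\inf h>0$, and $\Delta h\leq h$. Fix such a function, write
$P_t=e^{t\Delta}$ for the heat semigroup on $\R^n$, and define
$$
w_0=h^\theta,\qquad
w_j=(I-\Delta)^{-j}w_0=\frac1{(j-1)!}\int_0^\infty t^{j-1}e^{-t}P_tw_0\,dt,
\quad 1\leq j\leq m.
$$
Each $w_j$ is smooth, bounded together with its derivatives, and bounded away
from zero. We abbreviate $w=w_m$. The norm and the inner product of
$L^2(\R^n,w_j\,dx)$ are denoted by $\|\cdot\|_{w_j}$ and
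$\langle\cdot,\cdot\rangle_{w_j}$, also for tensor valued functions.

\begin{propo}\label{pointwise}
The following inequalities hold on $\R^n$.

(i) $|Dw_j|^2\leq\delta\,w_j(\theta w_j-\Delta w_j)\leq\delta\,w_jw_{j-1}$, for
$1\leq j\leq m$.

(ii) $w\leq(1-\theta)^{-m}w_0$ and $w_{m-1}^2\leq2\,w\,w_{m-2}$.

(iii) $\displaystyle\binom mk|D^kw|^2\leq2^{1-k}\,b\,e^{2b}\,w\,w_{m-k}$, for
$1\leq k\leq m$.
\end{propo}

\begin{proof}
The chain rule and $\Delta h\leq h$ give
\begin{equation}\label{chain}
\frac{|Dw_0|^2}{w_0}\leq\delta(\theta w_0-\Delta w_0).
\end{equation}
The operator $(I-\Delta)^{-j}$ is the convolution with a probability density.
So, by the Cauchy--Schwarz inequality,
$|Dw_j|^2\leq w_j\,(I-\Delta)^{-j}(|Dw_0|^2/w_0)$. This and (\ref{chain}) prove
the first inequality in (i). The second one holds because
$w_j-\Delta w_j=w_{j-1}$.

From $\Delta h\leq h$ and $\Delta w_0\leq\theta w_0$ we get $P_th\leq e^th$ and
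$P_tw_0\leq e^{\theta t}w_0$. The latter implies $w\leq(1-\theta)^{-m}w_0$. Fix
now $x\in\R^n$ and put $\varphi(t)=e^{-t}P_tw_0(x)$. Then $\varphi'\leq0$, and an
integration by parts shows that
\begin{equation}\label{moments}
j!\,w_j(x)=\int_0^\infty t^j\,|\varphi'(t)|\,dt,\qquad 0\leq j\leq m.
\end{equation}
By the Cauchy--Schwarz inequality, $w_{m-1}^2\leq\frac m{m-1}w_mw_{m-2}$, and (ii)
is proved.

To prove (iii), let $\Gamma$ be the standard Gaussian measure on $\R^n$ and let
$$
U_\rho f(y)=\int_{\R^n}f(\sqrt\rho\,y+\sqrt{1-\rho}\,z)\,d\Gamma(z),\qquad 0<\rho<1.
$$
Borell's inequality \cite{Bo} states that, if $0<q<r<1$ and
$\rho\leq(1-r)/(1-q)$, then
$$
\|f\|_{L^r(\Gamma)}\leq\|U_\rho f\|_{L^q(\Gamma)},\qquad f\geq0
$$
(see \cite{BBG} for its formulation in terms of $P_t$). We apply it with
$q=\theta$, $r=2\theta$, $\rho=(1-2\theta)/(1-\theta)=e^{-\ell}$ and
$f(y)=h(x+\sqrt{2t}\,y)$. In this case
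$U_\rho f(y)=(P_{(1-\rho)t}h)(x+\sqrt{2\rho t}\,y)$. Raising to the power
$\theta$, we obtain
$$
\big(P_t(w_0^2)(x)\big)^{1/2}\leq P_{\rho t}\big[(P_{(1-\rho)t}h)^\theta\big](x)
\leq e^{\theta(1-\rho)t}P_{\rho t}w_0(x)\leq e^t\varphi(\rho t).
$$
On the other hand, Parseval's identity for the Hermite expansion of
$y\mapsto w_0(x+\sqrt{2t}\,y)$ reads
$$
P_t(w_0^2)(x)=\sum_{k=0}^\infty\frac{(2t)^k}{k!}\,|D^kP_tw_0(x)|^2.
$$
It follows that, for $k\geq1$,
$$
e^{-2t}|D^kP_tw_0(x)|^2\leq\frac{k!}{(2t)^k}
\big(\varphi(\rho t)+\varphi(t)\big)\big(\varphi(\rho t)-\varphi(t)\big).
$$
We insert this in the integral defining $w$ and use the Cauchy--Schwarz
inequality once more. The result is
$$
|D^kw(x)|^2\leq\frac{2^{-k}k!}{((m-1)!)^2}\,I_1I_2,
$$
where
$$
I_1=\int_0^\infty t^{m-1}\big(\varphi(\rho t)+\varphi(t)\big)\,dt
=(e^{b}+1)(m-1)!\,w(x)\leq2e^b(m-1)!\,w(x)
$$
and, by Fubini's theorem and (\ref{moments}),
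\begin{align*}
I_2&=\int_0^\infty t^{m-k-1}\big(\varphi(\rho t)-\varphi(t)\big)\,dt
=\int_0^\infty|\varphi'(s)|\int_s^{e^\ell s}t^{m-k}\,\frac{dt}{t}\,ds\\
&\leq\ell\,e^b\,(m-k)!\,w_{m-k}(x).
\end{align*}
Since $\ell\,k!\,(m-k)!/(m-1)!=b\binom mk^{-1}$, this is (iii).
\end{proof}

These pointwise bounds yield weighted Hardy and interpolation inequalities.

\begin{propo}\label{hardy}
Let $1\leq j\leq m$ and let $v\in H^1(\R^n)$ be tensor valued. Then
\begin{equation}\label{H1}
\|v\|_{w_{j-1}}^2\leq4\delta\|Dv\|_{w_j}^2+2\|v\|_{w_j}^2
\end{equation}
and
\begin{equation}\label{H2}
\Big\|\frac{Dw_j}{w_j}\otimes v-\delta Dv\Big\|_{w_j}^2
\leq\delta^2\|Dv\|_{w_j}^2+\|v\|_{w_j}^2.
\end{equation}
Moreover, for every $\eta>0$ and $u\in H^m(\R^n)$,
\begin{equation}\label{H3}
\sum_{i=0}^{m-1}\|D^iu\|_w\leq\eta\|D^mu\|_w+C_\eta\|u\|_w.
\end{equation}
\end{propo}

\begin{proof}
Put $G=w_j^{-1}Dw_j\otimes v$ and $J=\int(\theta w_j-\Delta w_j)|v|^2\,dx$.
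Integration by parts and Proposition \ref{pointwise} (i) give
\begin{equation}\label{J}
J=\theta\|v\|_{w_j}^2+2\re\langle G,Dv\rangle_{w_j},\qquad
\|G\|_{w_j}^2\leq\delta J.
\end{equation}
Hence
$$
\|G-\delta Dv\|_{w_j}^2=\|G\|_{w_j}^2-\delta J+\delta\theta\|v\|_{w_j}^2
+\delta^2\|Dv\|_{w_j}^2,
$$
which implies (\ref{H2}). From (\ref{J}) we also get
$J\leq\theta\|v\|_{w_j}^2+J/2+2\delta\|Dv\|_{w_j}^2$. As
$\|v\|_{w_{j-1}}^2=J+(1-\theta)\|v\|_{w_j}^2$, inequality (\ref{H1}) follows.

To prove (\ref{H3}), write $N_i=\|D^iu\|_w$. Let $1\leq i\leq m-1$,
$v=D^{i-1}u$ and $f=w^{1/2}v$. By (\ref{J}) with $j=m$, and since $J\geq0$,
$$
\|Df\|_2^2=\|Dv+G/2\|_w^2\geq N_i^2-N_{i-1}^2.
$$
According to Proposition \ref{pointwise},
\begin{align*}
|D^2f|&\leq w^{1/2}|D^2v|+\frac{|Dw|}{w^{1/2}}|Dv|
+\Big(\frac{|D^2w|}{2w^{1/2}}+\frac{|Dw|^2}{4w^{3/2}}\Big)|v|\\
&\leq C\big(w^{1/2}|D^2v|+w_{m-1}^{1/2}|Dv|+w_{m-2}^{1/2}|v|\big),
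\end{align*}
so that $\|D^2f\|_2\leq C(N_{i-1}+N_i+N_{i+1})$ by (\ref{H1}). Plancherel's
theorem gives $\|Df\|_2^2\leq\|f\|_2\|D^2f\|_2$. Thus
$$
N_i^2\leq CN_{i-1}(N_{i-1}+N_i+N_{i+1}),
$$
and therefore $N_i\leq\eta N_{i+1}+C_\eta N_{i-1}$ for every $\eta>0$. By
induction on $i$ we deduce that $N_i\leq\eta N_{i+1}+C_\eta N_0$ for every
$\eta>0$. Chaining these inequalities, we obtain (\ref{H3}).
\end{proof}

We can now show that $w^{-1}D^m(wu)$ is close to a positive multiple of $D^mu$.

\begin{propo}\label{commutator}
For every $\eta>0$ and $u\in H^m(\R^n)$,
$$
\big\|w^{-1}D^m(wu)-(1+m\delta)D^mu\big\|_w
\leq(b+4b^{3/2}+\eta)\|D^mu\|_w+C_\eta\|u\|_w.
$$
\end{propo}

\begin{proof}
Let $\Sym$ be the orthogonal projection onto the symmetric tensors. By the
Leibniz rule, $w^{-1}D^m(wu)-(1+m\delta)D^mu=\sum_{k=1}^m\Sym R_k$, where
$$
R_1=m\Big(\frac{Dw}{w}\otimes D^{m-1}u-\delta D^mu\Big),\qquad
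R_k=\binom mk\frac{D^kw}{w}\otimes D^{m-k}u,\quad k\geq2.
$$
Put $N=\|D^mu\|_w$ and $S=\sum_{i<m}\|D^iu\|_w$. Inequality (\ref{H2}) gives
$\|R_1\|_w\leq bN+CS$. For $k\geq2$ we use Proposition \ref{pointwise} (iii) and
then apply (\ref{H1}) $k$ times:
\begin{align*}
\|R_k\|_w^2&\leq2^{1-k}be^{2b}\binom mk\|D^{m-k}u\|_{w_{m-k}}^2\\
&\leq2be^{2b}\binom mk(2\delta)^kN^2+CS^2
\leq2be^{2b}\frac{(2b)^k}{k!}N^2+CS^2.
\end{align*}
Since $b\leq1/5$, comparison with a geometric series shows that
$$
\sqrt{2b}\,e^b\sum_{k=2}^\infty\Big(\frac{(2b)^k}{k!}\Big)^{1/2}
\leq\frac{2e^b\,b^{3/2}}{1-\sqrt{2b/3}}\leq4b^{3/2}.
$$
Hence $\sum_k\|R_k\|_w\leq(b+4b^{3/2})N+CS$, and it remains to apply (\ref{H3}).
\end{proof}

We turn to the operator $\LL$. Multiplying it by a positive number does not
affect the theorem, so we may suppose that $\|I-A(x)\|\leq\sqrt{1-\nu^2}$ almost
everywhere.

Let $u\in D(\fa)$. Then $wu\in D(\fa)$. We write $E=D^mu$ and define $Y$ and $Z$
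by
$$
AE=E+Y,\qquad w^{-1}D^m(wu)=(1+m\delta)(E+Z).
$$
We have $\|Y\|_w^2\leq(1-\nu^2)\|E\|_w^2$. By (\ref{numbers}) and Proposition
\ref{commutator}, there is $\nu_1<\nu$, depending only on $\nu$, such that
$\|Z\|_w\leq\nu_1\|E\|_w+C\|u\|_w$. Consequently,
\begin{align*}
2\re\langle E+Y,E+Z\rangle_w
&=\|E\|_w^2+\|E+Y+Z\|_w^2-\|Y\|_w^2-\|Z\|_w^2\\
&\geq\nu^2\|E\|_w^2-\|Z\|_w^2\geq c\|E\|_w^2-C\|u\|_w^2.
\end{align*}
Observe that
$$
\fa(u,wu)=(1+m\delta)\langle E+Y,E+Z\rangle_w+\int_\Omega V|u|^2w\,dx.
$$
Thus, if $C_0$ is large enough, the quantities
$$
B(u)=\fa(u,wu)+C_0\|u\|_w^2,\qquad
\mathcal E(u)=\|D^mu\|_w^2+\|u\|_w^2+\int_\Omega|V||u|^2w\,dx
$$
satisfy $c\,\mathcal E(u)\leq\re B(u)\leq|B(u)|\leq C\mathcal E(u)$. In
particular, $|\arg B(u)|\leq\pi/2-4\varepsilon$ for $u\neq0$, where
$\varepsilon>0$ depends only on $m$, $\nu$ and $K$.

Let $\lambda$ be a complex number with $|\arg\lambda|\leq\pi/2+2\varepsilon$ and
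$|\lambda|=C_0/\sin\varepsilon$. Let $f\in L^2(\Omega)$ and
$u=(\lambda+\LL)^{-1}f$. The arguments of $B(u)$ and $\lambda$ differ by at most
$\pi-2\varepsilon$. Testing the equation with $wu$, we therefore find that
\begin{align*}
\|f\|_w\|u\|_w&\geq\big|B(u)+(\lambda-C_0)\|u\|_w^2\big|\\
&\geq\sin\varepsilon\,\big(|B(u)|+|\lambda|\|u\|_w^2\big)-C_0\|u\|_w^2
\geq c\,\mathcal E(u).
\end{align*}
Hence
\begin{equation}\label{energy}
\mathcal E(u)\leq C\|f\|_w^2.
\end{equation}
By (\ref{H1}) and (\ref{H3}), $\|u\|_{w_0}^2\leq C\mathcal E(u)$. Also
$w\leq Cw_0$, by Proposition \ref{pointwise} (ii). We conclude that, for every
admissible $h$,
\begin{equation}\label{first}
\int_\Omega|u|^2h^\theta\,dx\leq C\int_\Omega|f|^2h^\theta\,dx.
\end{equation}

The weights $h^\theta$ are too smooth to compute an $L^p$ norm by duality, so we
combine (\ref{first}) with a second estimate. Let $g=h-\Delta h$. An integration
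by parts gives
$$
\int\frac{-\Delta h}{h}|u|^2\,dx
=\|Du\|_2^2-\Big\|Du-\frac{Dh}{h}u\Big\|_2^2\leq\|Du\|_2^2.
$$
By Plancherel's theorem, $\|Du\|_2^2\leq\|D^mu\|_2^2+\|u\|_2^2$. Then
(\ref{energy}), applied to the admissible function $1$, leads to
\begin{equation}\label{second}
\int_\Omega|u|^2\,\frac gh\,dx\leq C\int_\Omega|f|^2\,dx.
\end{equation}

Take now $0\leq g_0\in C_c^\infty(\R^n)$ with $\|g_0\|_1\leq1$, and put
$h_0=(I-\Delta)^{-1}g_0$, so that $\|h_0\|_1\leq1$. For every $s>0$ the function
$h=h_0+s$ is admissible, and $g=g_0+s$. We interpolate between (\ref{first}) and
(\ref{second}) with change of measure (\cite{SW}), with parameter $\tau$. Since
$\theta(1-\tau)=\tau$, the weight on the left becomes
$h^\tau(g/h)^\tau=g^\tau$, and the weight on the right becomes $h^\tau$. Define
$p>2$ by $\tau+2/p=1$. Letting $s\to0$ and using H\"older's inequality, we
obtain, for $f\in L^2\cap L^p$,
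$$
\int_\Omega|u|^2g_0^\tau\,dx\leq C\int_\Omega|f|^2h_0^\tau\,dx\leq C\|f\|_p^2.
$$
The supremum of the left hand side over all such $g_0$ is $\|u\|_p^2$. This
proves that
\begin{equation}\label{resolvent}
\|\lambda(\lambda+\LL)^{-1}\|_{p\to p}\leq C,\qquad
|\arg\lambda|\leq\pi/2+2\varepsilon,
\end{equation}
when $|\lambda|=C_0/\sin\varepsilon$.

For $r>0$, the dilation $u\mapsto u(r\,\cdot)$ transforms $r^{2m}\LL$ into the
operator on $r^{-1}\Omega$ with coefficients $A(r\,\cdot)$ and potential
$r^{2m}V(r\,\cdot)$. This operator has the same $\nu$ and $K$. Hence
(\ref{resolvent}) holds for every value of $|\lambda|>0$. The adjoint $\LL^*$
corresponds to $A^*$ and $\overline V$, again with the same $\nu$ and $K$. By
duality and interpolation, (\ref{resolvent}) is valid in the whole range
(\ref{range}).

The Cauchy integral representation of $e^{-z\LL}$ now shows that the semigroup is
holomorphic and uniformly bounded on $L^p(\Omega)$ for $|\arg z|\leq\varepsilon$.
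It is weakly continuous at the origin, as one sees by testing on functions that
also belong to $L^2$, and so it is a $C_0$-semigroup. This completes the proof.

\section{Proof of Theorems \ref{multipliers} and \ref{sharp}}

From now on constants may depend on $n$ and on $\LL$. For $1<q<2$ we write
$\kappa_q=n(1/q-1/2)$. We need two standard estimates, whose proofs are given in
the Appendix. First, if $\sup_{t>0}\|e^{-t\LL}\|_{q\to q}<\infty$, then
\begin{equation}\label{nash}
\|e^{-t\LL}\|_{q\to2}\leq Ct^{-\kappa_q/2m},\qquad t>0.
\end{equation}
Second, if $\omega<\mu_1<\pi/2$ and $X_1,X_2\subset\Omega$ are measurable sets at
distance $d$, then
\begin{equation}\label{gaffney}
\|\chi_{X_2}e^{-z\LL}\chi_{X_1}\|_{2\to2}\leq C\exp\big(-d|z|^{-1/2m}\big),
\qquad|\arg z|\leq\pi/2-\mu_1.
\end{equation}
We start with Theorem \ref{sharp}, which only requires (\ref{nash}).

\subsection{Proof of Theorem \ref{sharp}}

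The hypothesis forces $0<\alpha<\pi/2$. The adjoint of $\LL$ is its complex
conjugate, so we may suppose that $p>2$. For $z\in\mathbb C$ and $x\neq0$,
$$
(-\Delta)^m|x|^{-z}=Q_n(z)|x|^{-z-2m},\qquad
Q_n(z)=\prod_{j=0}^{m-1}(z+2j)(n-2-2j-z).
$$
As $n\to\infty$,
$$
\Big(\frac2n\Big)^{2m}Q_n\Big(\frac n2(1-\zeta)\Big)\longrightarrow(1-\zeta^2)^m,
$$
locally uniformly in $\zeta\in\mathbb C$. At the point
$\zeta_0=\sin\alpha-i\cos\alpha$ we have
$1-\zeta_0^2=2e^{i\alpha}\cos\alpha$. By Hurwitz's theorem there exist
$\zeta_n\to\zeta_0$ such that $z_n=n(1-\zeta_n)/2$ satisfies, for large $n$,
$$
Q_n(z_n)=e^{im\alpha}\Big(\frac{n^2\cos\alpha}{2}\Big)^m.
$$
Since $e^{i\beta}e^{im\alpha}=-e^{-i\psi}$, the differential expression defining
$\LL$ annihilates $|x|^{-z_n}$ away from the origin. Moreover, $\re z_n/n$ tends
to $(1-\sin\alpha)/2$, which lies in $(1/p,1/2)$. Thus, for all large $n$,
\begin{equation}\label{window}
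\frac np<\re z_n<\frac n2-m.
\end{equation}

Fix such an $n$. Choose $\phi\in C_c^\infty(\R^n)$ equal to $1$ near the origin,
and let $u=\phi\,|x|^{-z_n}$. By (\ref{window}), $u\in H^m(\R^n)$ and
$u\notin L^p(\R^n)$. As $n>2m$, Rellich's inequality shows that
$D(\fa)=H^m(\R^n)$, and $C_c^\infty(\R^n\setminus\{0\})$ is dense in this space.
It follows that $u$ is in the domain of $\LL$ and that
$f=\LL u\in C_c^\infty(\R^n\setminus\{0\})$.

Suppose that $e^{-t\LL}$ is bounded on $L^p(\R^n)$ for some $t>0$. The operator
$\LL$ is homogeneous under dilations, so the semigroup is then uniformly bounded
on $L^p(\R^n)$. By (\ref{nash}), applied to $\LL^*$ with $q=p'$, the operator
$e^{-\LL}$ maps $L^2(\R^n)$ into $L^p(\R^n)$. Therefore
$$
u=e^{-\LL}u+\int_0^1e^{-s\LL}f\,ds\in L^p(\R^n),
$$
which is a contradiction.

\subsection{Proof of Theorem \ref{multipliers}}

We use the following criterion of Blunck and Kunstmann \cite{BK}, in the form
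given in \cite[Theorem 1.1]{Au}. For a ball $B\subset\R^n$, let $C_1(B)=4B$ and
$C_j(B)=2^{j+1}B\setminus2^jB$, $j\geq2$. Let $1\leq q<2$, and let $T$ and $S_r$,
$r>0$, be bounded linear operators on $L^2(\R^n)$. Assume that, for every ball
$B$ of radius $r$ and every $f\in L^2$ supported in $B$,
\begin{equation}\label{criterion}
\Big(\frac1{|2^{j+1}B|}\int_{C_j(B)}|Rf|^2\,dx\Big)^{1/2}
\leq c_j\Big(\frac1{|B|}\int_B|f|^q\,dx\Big)^{1/q},
\end{equation}
both for $R=S_r$, $j\geq1$, and for $R=T(I-S_r)$, $j\geq2$. If
$\sum_j2^{nj}c_j<\infty$, then $T$ is of weak type $(q,q)$, with a bound that
depends only on $n$, $q$, this sum and $\|T\|_{2\to2}$.

By duality it is enough to treat $p<2$. We choose $q_0<q<p$ such that $q_0$
satisfies (\ref{range}), and angles $\omega<\mu_1<\mu_2<\mu$. By Theorem
\ref{semigroup}, (\ref{nash}) holds with exponent $q_0$. It extends to
$|\arg z|\leq\pi/2-\mu_1$, with $|z|$ in place of $t$, because
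$e^{-z\LL}=e^{-(z-c|z|)\LL}e^{-c|z|\LL}$ and the first factor is a contraction on
$L^2$ when $c$ is small. Interpolation with (\ref{gaffney}) gives, for these $z$,
\begin{equation}\label{offdiag}
\|\chi_{X_2}e^{-z\LL}\chi_{X_1}\|_{q\to2}
\leq C|z|^{-\kappa_q/2m}\exp\big(-cd|z|^{-1/2m}\big).
\end{equation}

By the convergence lemma of \cite{Mc}, we may suppose that $F$ decays like a
power at $0$ and at infinity. We also normalize $\|F\|_\infty=1$. Operators on
$L^2(\Omega)$ are regarded as operators on $L^2(\R^n)$ by restriction and
extension by zero. We fix an integer $k>n/2m$ and take
$$
T=F(\LL),\qquad S_r=\sum_{i=1}^k(-1)^{i+1}\binom ki e^{-ir^{2m}\LL},
$$
where $i$ is a summation index. For $R=S_r$, estimate (\ref{criterion}) follows
from (\ref{offdiag}), with $c_j=C\exp(-c2^j)$.

Next, $T(I-S_r)=F_r(\LL)$, where $F_r(\zeta)=F(\zeta)(1-e^{-r^{2m}\zeta})^k$. In
the Cauchy integral for $F_r(\LL)$ over $\partial\Sigma_{\mu_2}$ we write the
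resolvent as a Laplace transform of the semigroup. This leads to
$$
F_r(\LL)=\sum_\pm\int_{\arg z=\pm(\pi/2-\mu_1)}e^{-z\LL}\eta_\pm(z)\,dz,\qquad
\eta_\pm(z)=\frac{\pm1}{2\pi i}\int_{\arg\zeta=\pm\mu_2}e^{\zeta z}F_r(\zeta)\,d\zeta.
$$
On these rays $|e^{\zeta z}|\leq e^{-c|\zeta||z|}$ and
$|F_r(\zeta)|\leq(r^{2m}|\zeta|)^k$. Hence
$|\eta_\pm(z)|\leq Cr^{2mk}|z|^{-k-1}$. For $j\geq2$ the distance from $B$ to
$C_j(B)$ is at least $2^{j-1}r$, and (\ref{offdiag}) gives
\begin{align*}
\|F_r(\LL)f\|_{L^2(C_j(B))}
&\leq Cr^{2mk}\|f\|_q\int_0^\infty s^{-k-\kappa_q/2m}
\exp\big(-c2^jrs^{-1/2m}\big)\,\frac{ds}{s}\\
&\leq C2^{-2mkj}r^{-\kappa_q}\|f\|_q.
\end{align*}
Thus (\ref{criterion}) holds with $c_j=C2^{-2mkj}$, and $F(\LL)$ is of weak type
$(q,q)$. The Marcinkiewicz interpolation theorem finishes the proof.

\section{Appendix}

We verify (\ref{nash}) and (\ref{gaffney}) by the usual arguments of Nash and
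Davies (see \cite{Au} and \cite{Da1}), which are not affected by the domain or
the potential.

\begin{proof}[Proof of (\ref{nash})]
Write $\kappa=\kappa_q$. Let $f\in L^2\cap L^q$ with $\|f\|_q=1$, and put
$u(t)=e^{-t\LL}f$ and $y(t)=\|u(t)\|_2^2$. The Gagliardo--Nirenberg inequality
on $\R^n$,
$$
\|v\|_2^{1+m/\kappa}\leq C\|D^mv\|_2\,\|v\|_q^{m/\kappa},
$$
applies to $v=u(t)$, and $\|u(t)\|_q\leq C$ by hypothesis. Therefore
$$
y'(t)=-2\re\fa(u(t),u(t))\leq-2a_0\|D^mu(t)\|_2^2\leq-c\,y(t)^{1+m/\kappa}.
$$
Integrating, we get $y(t)\leq Ct^{-\kappa/m}$, which is (\ref{nash}).
\end{proof}

\begin{proof}[Proof of (\ref{gaffney})]
The constants below depend only on $n$, $m$, $a_0$, $a_1$ and $\mu_1-\omega$.
These quantities are preserved by dilations, so we may suppose that $|z|=1$. Let
$\Phi$ be the convolution of $\min\{\dist(\cdot,X_1),d\}$ with a fixed smooth
probability density supported in the unit ball. Then $\Phi$ is bounded,
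$\Phi\leq1$ on $X_1$, $\Phi\geq d-1$ on $X_2$, and $|D^k\Phi|\leq C$ for
$1\leq k\leq m$.

Let $v\in D(\fa)$. The potential cancels in the difference
$\fa(e^{-\Phi}v,e^\Phi v)-\fa(v,v)$, and each remaining term contains a
derivative of $v$ of order less than $m$. Hence, for every $\eta>0$,
$$
|\fa(e^{-\Phi}v,e^\Phi v)-\fa(v,v)|\leq\eta\|D^mv\|_2^2+C_\eta\|v\|_2^2.
$$
Also, $\re(z\fa(v,v))\geq\sin(\mu_1-\omega)|\fa(v,v)|\geq c\|D^mv\|_2^2$. Thus
$$
\re\big(z\fa(e^{-\Phi}v,e^\Phi v)\big)\geq-C\|v\|_2^2.
$$
If $f\in L^2(\Omega)$ vanishes outside $X_1$ and $v(s)=e^\Phi e^{-sz\LL}f$, it
follows that $\frac d{ds}\|v(s)\|_2^2\leq C\|v(s)\|_2^2$. Consequently,
$$
e^{d-1}\|\chi_{X_2}e^{-z\LL}f\|_2\leq\|v(1)\|_2\leq C\|v(0)\|_2\leq C\|f\|_2,
$$
and (\ref{gaffney}) is established.
\end{proof}

\end{document}
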